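# Asymptotic Optimality of Periodic Flushing in Perishable Inventory Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a periodically reviewed stock of a product with a fixed shelf life. Units are issued oldest first, unmet demand is lost, and orders arrive after a lead time. Without perishability, constant orders and inventory projection both become optimal as the lead time grows. We prove that this fails for every shelf life of two or more periods: both can cost an arbitrarily large multiple of the optimum at all long lead times. We then identify what replaces them. In every instance, the optimality gap of periodic delivery schedules decays exponentially in the lead time. When demand over a shelf life has low relative variability, we find a threshold scale for the lost-sales penalty. Below it, a constant order is asymptotically optimal. Above it, an explicit schedule that periodically lets all stock expire is asymptotically optimal, and the optimal cost follows a cube-root law.

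*Key words:* perishable inventory; lost sales; constant orders; projection policies; asymptotic optimality; long lead times

## 1. Introduction

Fresh food and blood products are often ordered well before demand is known, and they keep for only a short time after delivery. A standing order, under which the same quantity arrives in every period, is a natural arrangement for such products. Brodheim et al. (1975) analyze rules of this kind for hospital blood banks.

We examine such arrangements in the classical fixed-lifetime model with lost sales. Demand is independent and identically distributed (i.i.d.), stock is issued first-in-first-out (FIFO), and a unit leaves only by being sold or by expiring. Holding, lost sales and waste carry linear costs. The model goes back to Nahmias (1975) and Fries (1975). An optimal policy must track the ages of the stock and all outstanding orders, so it is impractical to compute when the lead time is long.

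For products that do not perish, a long lead time simplifies the problem. A constant order is asymptotically optimal (Goldberg et al. 2016), with an exponentially small gap (Xin and Goldberg 2016). The projected inventory level (PIL) policy, which holds the expected stock at delivery at a target, is also asymptotically optimal (van Jaarsveld and Arts 2024, Moradi et al. 2026). Van Jaarsveld and Arts name perishable systems as a candidate for extending their asymptotic results. To our knowledge, it has remained open whether either policy is asymptotically optimal for long lead times in that setting.

We show that neither is. When orders cannot react to recent demand, the inventory behaves like a random walk and its uncertainty accumulates. Expiry can remove this uncertainty without any observation. The manager takes delivery of a full shelf life of supply at once and then pauses. When that batch expires, the inventory is exactly zero, whatever demand has been. We call this a *flush*. Flushing at regular intervals can be far cheaper than ordering evenly, although there is no fixed ordering cost.

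We prove four results.

1. In every instance, the best periodic schedules have an optimality gap that is exponentially small in the lead time (Theorem 1).
2. In a high service regime, a closed-form flush policy is asymptotically optimal among all policies. We obtain the optimal cost with its leading constant (Theorem 2).
3. In the same regime, all constant-order and PIL policies are worse by an unbounded factor (Theorem 3 and Corollary 1). For Poisson demand with mean $\mu$, the factor can grow at least as fast as $(\mu/\log\mu)^{1/3}$.
4. The penalty scale that defines this regime is sharp. Below it, a constant order is asymptotically optimal (Theorem 4).

Section 2 discusses related work, and Sections 3 and 4 set up the model and the policies. Section 5 treats a fixed instance with a growing lead time, and Section 6 treats the high service regime. Section 7 works out a small example and Section 8 concludes.

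## 2. Positioning in the Literature

Work on perishable inventory has concentrated on tractable policies with guarantees. Chao et al. (2015, 2018) give approximation algorithms, the second paper with capacities and lead times. Bu et al. (2023) prove that base-stock policies are asymptotically optimal in several regimes. Bu et al. (2026) introduce PIL policies for perishables and establish asymptotic optimality for large penalties and large demand populations. Those results hold the lead time fixed, so they do not conflict with ours.

The theory of long lead times has been extended from the basic lost-sales model to dual sourcing (Xin and Goldberg 2018), random supply (Bu et al. 2020) and joint pricing (Chen et al. 2024). These proofs use convexity to replace a sequence of orders by its average. That step is unavailable here, because expiry makes the holding cost nonconvex in the orders. Our results show that the conclusion fails as well.

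The work closest to Theorem 1 is Bai et al. (2023). They show, for general Markov decision processes under mixing or convexity conditions, that delayed controls can asymptotically be chosen open loop. The principle behind Theorem 1 is theirs. We give a direct proof for the present model, with an exponential rate. That principle does not say which schedule to use, and Theorems 2–4 address this question.

Three further ingredients come from earlier work. Planning cumulative supply as a quantile of cumulative demand is the static uncertainty strategy of Bookbinder and Tan (1988). The averaging step in Theorem 4 follows Xin and Goldberg (2016). Our treatment of PIL policies adapts the attainment argument of van Jaarsveld and Arts (2024) and Moradi et al. (2026, Proposition 1). Like the latter paper, we apply the projection equation to a coupling with a reference system.

## 3. Notation and Problem Formulation

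Periods are indexed by $t=1,2,\dots$. For any sequence we write $X(s,t]=\sum_{u=s+1}^{t}X_u$. The demands $D_t$ are i.i.d., nonnegative and not constant, with finite mean $\mu$. Their variance is $\sigma^2$ whenever it is finite. Let $\mathcal F_t$ be generated by $D_1,\dots,D_t$ and by any independent randomization that the policy uses.

The lead time is $L\ge0$. The quantity $q_t\ge 0$ delivered at the start of period $t$ is ordered at the start of period $t-L$. A policy is therefore *admissible* if $q_t$ is $\mathcal F_{t-L-1}$-measurable and $q_t=0$ for $t\le L$. The system starts empty.

The shelf life is $m\ge2$. A unit delivered in period $t$ expires at the end of period $t+m-1$ if it is still unsold. Let $I_t$ be the inventory carried out of period $t$, and let $J_t=I_{t-1}+q_t$ be the stock after delivery. Under FIFO, the stock on hand always consists of the most recently delivered units. Hence the inventory, the lost sales $\ell_t$ and the waste $W_t$ satisfy

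$$
I_t=\min\{(J_t-D_t)^+,\;q(t-m+1,t]\},\qquad \ell_t=(D_t-J_t)^+,\qquad W_t=\big(J_t-D_t-q(t-m+1,t]\big)^+. \tag{1}
$$

We call $q(t-m+1,t]$ the *cap* in period $t$. Equation (1) gives the balance equation

$$
I_t=I_s+q(s,t]-D(s,t]+\ell(s,t]-W(s,t],\qquad s\le t. \tag{2}
$$

Period $t$ costs $C_t=hI_t+p\ell_t+\theta W_t$, where $h,p>0$ and $\theta\ge0$. Charging holding cost on expiring units as well amounts to replacing $\theta$ by $\theta+h$. The cost-rate of a policy $\pi$ is

$$
C^\pi=\limsup_{H\to\infty}\frac1H\sum_{t=1}^H \mathbb E\,C_t ,
$$

and $C^*(L)$ is its infimum over admissible policies.

Two sample-path facts are used throughout.

**Lemma 1.**

(i) *Let two systems have the same deliveries, demands $D$ and $D'$, and inventories $I'_s\le I_s$. Then for $t>s$, both $I'_t-I_t$ and $W'_t-W_t$ are at most $\max_{s\le u\le t}(D-D')(u,t]$.*

(ii) *If $s\ge m$ and $W_s>0$, then $I_u\ge W_s+D(u,s]$ for $s-m+1\le u\le s-1$.*

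*Proof.* (i) By (1), $I_t$ and $W_t$ are nondecreasing, 1-Lipschitz functions of $I_{t-1}-D_t$. Both differences are therefore at most $(I'_{t-1}-I_{t-1}+D_t-D'_t)^+$. Iterating gives the claim.

(ii) We show by backward induction that $I_u\ge W_s+D(u,s]+q(s-m+1,u]$. For $u=s-1$ this holds with equality by (1). If it holds for some $u>s-m+1$, then $I_u>0$, so $I_{u-1}\ge I_u-q_u+D_u$. This gives the claim for $u-1$. ∎

## 4. The Flush Policy

### 4.1. Order Placement Rule

A *periodic schedule* repeats a fixed finite list of deliveries from period $L+1$ onward. Its cost-rate does not depend on $L$. Let $C^{\rm per}$ be the infimum of the cost-rates of periodic schedules.

The flush policy is one such schedule. Define

$$
M=(m-1)\mu,\qquad K=\frac{m(m-1)\mu}{2},\qquad \Lambda=\frac ph\Big(\frac{\sigma}{K}\Big)^{2/3}.
$$

Delivering $m$ periods of mean demand at once adds $K$ unit-periods of inventory, so $hK$ is the price of a flush. For $\Lambda>1$ set

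$$
z=\sqrt{2\log\Lambda},\qquad T=\Big\lceil\Big(\frac{3K}{z\sigma}\Big)^{2/3}\Big\rceil,\qquad w=\lceil T/z\rceil .
$$

When $T\ge m$, the *flush policy* $F$ uses cycles of $T$ periods. Its cumulative deliveries in the first $a$ periods of a cycle are

$$
Q_a=\begin{cases}a\mu+z\sigma\sqrt{a+w}, & 1\le a\le T-m,\\ T\mu+z\sigma\sqrt{T+w}, & T-m<a\le T.\end{cases} \tag{3}
$$

The last delivery arrives in period $T-m+1$ and expires at the end of period $T$. Every cycle therefore starts empty. Safety stock grows like the square root of the time since the last flush, and $T$ balances this growth against the price of flushing.

### 4.2. Level Policies

The constant-order policy sets $q_t=r$ for $t>L$. The PIL policy with target $U\ge0$ sets $q_t=(U-\mathbb E[I_{t-1}\mid\mathcal F_{t-L-1}])^+$ for $t>L$. We analyze the two together.

**Definition 1.** An admissible policy is *level* if there is a constant $U$ such that $\mathbb E[J_t\mid q_1,\dots,q_t]\le U$ almost surely for all $t$, and $\mathbb E J_t\to U$.

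**Proposition 1.** *Every constant-order policy and every PIL policy is level.*

The proof is in Appendix A.

## 5. Asymptotic Optimality for Long Lead Times

In this section the demand distribution, $m$, $h$, $p$ and $\theta$ are fixed. We need no moment beyond the mean. Choose $\bar q$ with $\mathbb P\{D(0,m]\ge\bar q\}\le h/(h+p)$. The next lemma, proved in Appendix B, lets us bound the deliveries.

**Lemma 2.** *Replacing every $q_t$ by $\min\{q_t,\bar q\}$ does not increase the expected cost of an admissible policy over any finite horizon.*

**Theorem 1.** *There are constants $A<\infty$ and $\gamma\in(0,1)$, independent of $L$, such that*

$$0\le C^{\rm per}-C^*(L)\le A\gamma^L\qquad\text{for all }L\ge0.$$

*Proof.* Periodic schedules are admissible, which gives the first inequality. For the second, Lemma 2 lets us consider a policy with $q_t\le\bar q$. Its inventory stays in $[0,m\bar q]$.

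Because demand is not constant, the concentration function of $D(0,k]$ tends to zero as $k\to\infty$. We may therefore fix $k$ with

$$\sup_x\mathbb P\{|D(0,k]-x|\le m\bar q\}\le\tfrac12 .$$

Let $f(x_0,\dots,x_L)$ be the expected cost in the last period of a system that starts empty and receives $x_0,\dots,x_L$. Fix $t>L$ and condition on $\mathcal F_{t-L-1}$. Then $q_{t-L},\dots,q_t$ are known, while $D_{t-L},\dots,D_t$ remain i.i.d. Couple the true system with one that starts empty in period $t-L$ and has the same deliveries and demands from then on. After $m$ periods their caps agree, so both inventories follow the same monotone recursion.

Consider any later stretch of $k$ periods. If demand exceeds deliveries by more than $m\bar q$ over the stretch, (2) forces the higher system to lose a sale. Both inventories are then zero. If deliveries exceed demand by more than $m\bar q$, (2) forces the lower system to produce waste. Both inventories then equal the cap. Thus each stretch merges the systems with probability at least $1/2$, independently of earlier stretches.

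The two costs in period $t$ never differ by more than $(h+p+\theta)m\bar q$. Consequently,

$$
\big|\mathbb E[C_t\mid\mathcal F_{t-L-1}]-f(q_{t-L},\dots,q_t)\big|\le\eta_L:=(h+p+\theta)\,m\bar q\;2^{-\lfloor (L-m)/k\rfloor}. \tag{4}
$$

Let $V_H$ be the infimum of the expected $H$-period cost over deterministic deliveries in $[0,\bar q]^H$. Apply (4) first to the policy, and then to each realized delivery sequence regarded as a deterministic schedule. This gives

$$\sum_{t=1}^H\mathbb E\,C_t\ge V_H-2H\eta_L .$$

Appending $m-1$ zero deliveries to a deterministic schedule empties the system at an expected cost of at most $B=m\big(p\mu+(h+\theta)m\bar q\big)$. Repeating the extended schedule shows that $(H+m-1)C^{\rm per}\le V_H+B$. Letting $H\to\infty$ yields $C^*(L)\ge C^{\rm per}-2\eta_L$. ∎

## 6. Asymptotic Optimality in the High Service Regime

### 6.1. The Asymptotic Regime

Let $n=m\mu^2/\sigma^2$. This is the reciprocal of the squared coefficient of variation of demand over one shelf life. For Poisson demand it is the expected number of customers in a shelf life. We consider a sequence of instances in which all parameters may vary, subject to the following assumption.

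**Assumption 1.** We have $n\to\infty$, and there is a constant $b$ such that

$$\mathbb E\exp\big(|D_1-\mu|/(b\sigma)\big)\le2,\qquad \theta\le bh,\qquad p\le hn^b .$$

The conditions on demand hold for Poisson demand with $\mu\ge1$ and $m\mu\to\infty$. They also hold for any fixed light-tailed distribution as $m\to\infty$.

In the proofs we choose units so that $h=\sigma=1$. Implicit constants depend only on $b$ and on a fixed tolerance $\varepsilon$. A quantity is *negligible* if it is $O(n^{-j})$ for every $j$. Write

$$S_a=D(0,a]-a\mu,\qquad \Delta_N=\max_{0\le a\le N}|S_a|,\qquad G_a(y)=\mathbb E(S_a-y)^+ .$$

The function $G_a$ is convex and nonincreasing. The third absolute moment of $S_1$ is bounded along the sequence, so the central limit theorem and Donsker's theorem apply to $S_a$.

**Lemma 3.** *Under Assumption 1, with $h=\sigma=1$:*

(i) *$\mu$ is bounded away from zero, and $m,\mu,K,p$ are bounded by powers of $n$. Moreover $K^{2/3}\asymp mn^{1/3}$ and $M\asymp K^{1/3}n^{1/3}$.*

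(ii) *There is $t_0>0$ such that, for $|t|\le t_0$, $\log\mathbb Ee^{tS_1}=t^2/2+O(|t|^3)$ and $\log\mathbb Ee^{tS_1}\le t^2$.*

(iii) *$\mathbb E\Delta_N^2\le4N$. If $N\le K^{2/3}\log n$, then $\mathbb E\big[(\Delta_N+D(0,N])\mathbf 1\{\Delta_N>\varepsilon M\}\big]$ is negligible for each fixed $\varepsilon>0$.*

(iv) *If $x\to\infty$ and $x=o(\sqrt a)$, then $\log\mathbb P\{S_a\ge x\sqrt a\}\sim-x^2/2$.*

*Proof.* By Cauchy–Schwarz, $1\le\mathbb E|S_1|\,\mathbb E|S_1|^3\le2\mu\,\mathbb E|S_1|^3$. This bounds $\mu$ from below, and the rest of (i) follows from $n=m\mu^2$. Part (ii) is Taylor's theorem.

The first claim in (iii) is Doob's inequality. Its exponential form with $t=t_0/\sqrt N$ gives

$$\mathbb P\{\Delta_N>\varepsilon M\}\le2\exp\big(t_0^2-t_0\varepsilon M/\sqrt N\big).$$

This is negligible by (i), and Cauchy–Schwarz completes (iii).

By (ii), $x^{-2}\log\mathbb E\exp(sxS_a/\sqrt a)\to s^2/2$ for every real $s$. The Gärtner–Ellis theorem (Dembo and Zeitouni 1998, Theorem 2.3.6) now gives (iv). ∎

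Our lower bounds use *blocks* of $N\le L+1$ consecutive periods, relabeled $1,\dots,N$. Given the history before a block, the initial inventory and all deliveries in the block are constants, while its demands are i.i.d. It therefore suffices to bound the expected cost of a block for arbitrary values of these constants.

Fix $\varepsilon\in(0,1/13)$. Call a demand vector $d\in\mathbb R_+^N$ *typical* if $|d(0,u]-u\mu|\le\varepsilon M$ for all $u\le N$. Call $s\in\{m,\dots,N\}$ a *flush period* if some typical demand vector produces waste in period $s$. The set of flush periods depends only on the constants above. The next lemma shows that appreciable waste requires paying nearly the full price of a flush.

**Lemma 4.** *Let $m\le N\le\min\{L+1,K^{2/3}\log n\}$. For all large $n$, every block has the following properties.*

(i) *If $s$ is a flush period, then $\sum_{u=s-m+1}^s\mathbb EI_u\ge(1-10\varepsilon)K$.*

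(ii) *The total expected waste in those periods of $\{m,\dots,N\}$ that are not flush periods is at most $1$.*

*Proof.* (i) Let the typical vector $d$ produce waste in period $s$. By Lemma 1(ii), its inventory in period $u\in[s-m+1,s]$ is at least $d(u,s]\ge(s-u)\mu-2\varepsilon M$. By Lemma 1(i), the inventory under the actual demands is lower by at most $2\Delta_N+2\varepsilon M$. Since $\mathbb E\Delta_N\le2\sqrt N=o(M)$, we obtain

$$\mathbb EI_u\ge(s-u)\mu-5\varepsilon M .$$

Sum over $u$ and use $mM=2K$.

(ii) Let $s\ge m$ not be a flush period. The constant vector $(\mu,\dots,\mu)$ is typical, so it produces no waste in period $s$. Lemma 1(i) then gives $W_s\le2\Delta_N$. Also $W_s=0$ when $\Delta_N\le\varepsilon M$. Now apply Lemma 3(iii). ∎

### 6.2. Asymptotic Optimality of Flushing

**Theorem 2.** *Suppose that Assumption 1 holds, $\Lambda\to\infty$ and $L/T\to\infty$. Then*

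$$C^F\sim C^*(L)\sim h\,\big(3m(m-1)\,\mu\sigma^2\log\Lambda\big)^{1/3}.$$

*Proof.* In our units the right-hand side is $\kappa=(3Kz^2)^{1/3}$. We have $z\to\infty$ and $z^2=O(\log n)$. Lemma 3(i) therefore gives, for large $n$,

$$
zT^{3/2}\sim\kappa T\sim3K,\qquad m=o(T),\qquad z^7=o(T),\qquad z\sqrt T=o(M),\qquad T\le K^{2/3}. \tag{5}
$$

*Upper bound.* Consider one cycle of $F$. We first show that there is no waste before period $T$ on the event $\{\Delta_T\le M/5\}$. Suppose that $W_s>0$ with $s<T$. The cycle starts empty, so $s\ge m$. Put $v=s-m+1\le T-m$. Lemma 1(ii), (1) and (3) give

$$M-2\Delta_T\le D(v,s]\le I_v\le\max_{0\le u\le v}(q-D)(u,v]\le z\sqrt{2T}+2\Delta_T .$$

This contradicts (5) for large $n$.

On this event, therefore, $\ell(0,T]=\max_{a\le T}(D(0,a]-Q_a)^+$. If $(j-1)w<a\le jw$, then $Q_a\ge a\mu+z\sqrt{jw}$. Hence

$$
\ell(0,T]\le\sum_{j=1}^{\lceil T/w\rceil}\Big(\max_{a\le jw}S_a-z\sqrt{jw}\Big)^+ +D(0,T]\,\mathbf 1\{\Delta_T>M/5\}.
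$$

For $k=jw$, Doob's inequality with $t=z/\sqrt k$ and Lemma 3(ii) give

$$
\mathbb P\Big\{\max_{a\le k}S_a\ge z\sqrt k+x\Big\}\le\exp\Big(-\frac{z^2}2-\frac{xz}{\sqrt k}+O\Big(\frac{z^3}{\sqrt w}\Big)\Big).
$$

The error term vanishes by (5), and $e^{-z^2/2}=1/\Lambda$. Integrating over $x\ge0$ shows that each of the at most $z+1$ summands has mean $O(\sqrt T/(z\Lambda))$. With Lemma 3(iii), we get

$$\mathbb E\,\ell(0,T]=O(\sqrt T/\Lambda).$$

The expected penalty per cycle is thus $O(K^{2/3}\sqrt T)=O(Kz^{-1/3})=o(K)$. By (2), the expected waste per cycle is $z\sqrt{T+w}+\mathbb E\,\ell(0,T]=o(K)$. Equation (2) also gives $\mathbb EI_a\le Q_a-a\mu+\mathbb E\,\ell(0,T]$, so

$$\sum_{a=1}^T\mathbb EI_a\le K+\big(\tfrac23+o(1)\big)zT^{3/2}=(3+o(1))K .$$

Dividing by $T$ gives $C^F\le(1+o(1))\kappa$.

*Lower bound.* Take a block of length $N=\lceil T/\varepsilon\rceil$. Lemma 4 applies for large $n$. Call a window $(t-a,t]\subseteq\{m,\dots,N\}$ *clean* if $a\ge\varepsilon T$ and it contains no flush period.

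By (2), the lost sales in a clean window are at least $(D(t-a,t]-q(t-a,t]-I_{t-a})^+$. The inventory $I_{t-a}$ is independent of the demand in the window. Taking expectations in (2) and using Lemma 4(ii) gives

$$\mathbb EI_{t-a}+q(t-a,t]-a\mu\le\mathbb EI_t+1 .$$

Jensen's inequality therefore yields

$$
\mathbb E\,\ell(t-a,t]\ge G_a(\mathbb EI_t+1). \tag{6}
$$

*Case 1: some clean window has $\mathbb EI_t<(1-\varepsilon)z\sqrt a$.* By (6) and Lemma 3(iv), for large $n$,

$$\mathbb E\,\ell(t-a,t]\ge\sqrt a\;\mathbb P\big\{S_a\ge((1-\varepsilon)z+2)\sqrt a\big\}\ge\sqrt{\varepsilon T}\,\Lambda^{-(1-\varepsilon)} .$$

This bound is uniform in $a\ge\varepsilon T$, because Lemma 3(iv) holds along every such sequence. Since $p=\Lambda K^{2/3}\ge\Lambda T$, the expected penalty in the block is at least $\sqrt\varepsilon\,\Lambda^{\varepsilon}T^{3/2}$. For large $n$ this exceeds $\kappa N\sim zT^{3/2}/\varepsilon$.

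*Case 2: every clean window has $\mathbb EI_t\ge(1-\varepsilon)z\sqrt a$.* Put $s_0=0$, and let $s_{i+1}$ be the first flush period that is at least $s_i+m$. Let $s_k$ be the last point so defined, and put $s_{k+1}=N$. Write $N_i=s_{i+1}-s_i$ and $\beta_i=(N_i-2m)^+$.

For $\varepsilon T\le a\le\beta_i$, the window of length $a$ that starts in period $s_i+m$ is clean. It ends before the last $m$ periods of $(s_i,s_{i+1}]$. If $i<k$, Lemma 4(i) applies to those last $m$ periods. Therefore

$$
\sum_{u=s_i+1}^{s_{i+1}}\mathbb EI_u\ge(1-10\varepsilon)K+(1-\varepsilon)z\Big(\tfrac23\beta_i^{3/2}-(\varepsilon T)^{3/2}\Big)-K\mathbf 1\{i=k\}.
$$

By (5), both $z(\varepsilon T)^{3/2}$ and $2m\kappa$ are at most $\varepsilon K$ for large $n$. The arithmetic–geometric mean inequality gives $K+\frac23z\beta^{3/2}\ge\kappa\beta$ for every $\beta\ge0$. The right-hand side above is thus at least

$$(1-12\varepsilon)\kappa\beta_i+\varepsilon K-K\mathbf 1\{i=k\}\ \ge\ (1-12\varepsilon)\kappa N_i-K\mathbf 1\{i=k\}.$$

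Sum over $i$ and use $K\le\varepsilon\kappa N$. The block costs at least $(1-13\varepsilon)\kappa N$.

The same bound holds in Case 1, so $C^*(L)\ge(1-13\varepsilon)\kappa$ for large $n$. Since $\varepsilon$ is arbitrary and $C^*(L)\le C^F$, the theorem follows. ∎

### 6.3. Suboptimality of Constant Orders and Projection

A level policy with a moderate target never delivers enough at once to flush. The next theorem quantifies what this costs.

**Theorem 3.** *Suppose that Assumption 1 holds, $p/h\to\infty$ and $L\to\infty$. There is an absolute constant $c>0$ such that, far enough along the sequence, every level policy $\pi$ satisfies*

$$C^\pi\ge c\,h\min\big\{M,\ \sigma\sqrt{p/h},\ \sigma\sqrt L\big\}.$$

*Proof.* Let $R=\min\{M,\sqrt p,\sqrt L\}$ and $N=\lfloor R^2/36\rfloor$. Then $N\to\infty$, $N\le\min\{p,L\}$ and $5\sqrt N<M$. Let $\bar I$ be the upper limit of the time averages of $\mathbb EI_t$. If $\bar I\ge\sqrt N/2$ we are done, so assume otherwise.

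By (1), $J_t-D_t\le I_t+W_t\le I_t+I_{t-1}$. Averaging over $t$ gives $U-\mu\le2\bar I<\sqrt N$.

Fix any block $(s,s+N]$, without conditioning, and let $\Delta$ be the analogue of $\Delta_N$ for its demands. Couple the true system with a reference system, marked by $\circ$. It has the same deliveries, has $I^\circ_s=0$, and faces demand exactly $\mu$ in each period. Lemma 1(i) gives $J^\circ_u\le J_u+2\Delta$ throughout the block.

The variable $J^\circ_u$ is a function of $q_1,\dots,q_u$. These deliveries are independent of $\Delta$ because $N\le L$. Conditioning on them and using Definition 1, we obtain

$$J^\circ_u\le U+2\,\mathbb E\Delta\le\mu+5\sqrt N\qquad\text{almost surely.}$$

Thus $I^\circ_u\le5\sqrt N<M$ throughout the block. The reference system has no waste in the first $m-1$ periods because it starts empty. It has none afterwards by Lemma 1(ii). Its balance equation now gives

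$$q(s,s+N]\le N\mu+5\sqrt N\qquad\text{almost surely.}$$

In the true system, (2) and Jensen's inequality then yield

$$\mathbb E\,\ell(s,s+N]\ge G_N\big(5\sqrt N+\mathbb EI_s\big).$$

Average over $s$ and use that $G_N$ is convex and nonincreasing. The long-run rate of lost sales is at least $G_N(6\sqrt N)/N$. By the central limit theorem, this is eventually at least $c'/\sqrt N$ for an absolute constant $c'>0$. Hence $C^\pi\ge c'p/\sqrt N\ge c'\sqrt N$. ∎

Dividing this bound by the cost in Theorem 2 and using Lemma 3(i) gives our negative result.

**Corollary 1.** *Suppose that Assumption 1 holds and $\Lambda\to\infty$. There is $c>0$ such that, far enough along the sequence, for every $L\ge p/h$ and every constant-order or PIL policy $\pi$,*

$$\frac{C^\pi}{C^*(L)}\ \ge\ c\,\frac{\min\{n^{1/3},\Lambda^{1/2}\}}{(\log\Lambda)^{1/3}}\ \longrightarrow\ \infty .$$

For example, fix any $m\ge2$, $h$ and $\theta$. Take Poisson demand with mean $\mu$ and let $p=h\mu$. Then $n\asymp\mu$ and $\Lambda\asymp\mu^{2/3}$, so the ratio is at least of order $(\mu/\log\mu)^{1/3}$ for all $L\ge\mu$. Fixing a large $\mu$ gives a single instance in which neither policy class is asymptotically optimal as $L\to\infty$.

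### 6.4. Sharpness of the Threshold

**Theorem 4.** *Suppose that Assumption 1 holds, $p/h\to\infty$, $\Lambda\to0$ and $L/(m+p/h)\to\infty$. Then the constant order $r=\mu-\sigma\sqrt{h/(2p)}$ has cost-rate*

$$C^r\sim C^*(L)\sim\sigma\sqrt{2hp}.$$

*Proof. Upper bound.* Let $\lambda=1/\sqrt{2p}$. Since $\lambda\to0$, eventually $\lambda\le\min\{t_0,\mu/2\}$. By (1), $I_t$ is stochastically smaller than $Z=\sup_{a\ge0}(-S_a-a\lambda)$. Kingman's (1962) bound gives $\mathbb EZ\le1/(2\lambda)$. By Lemma 3(ii), $\exp(\lambda(-S_a-a\lambda))$ is a supermartingale, so $\mathbb P\{Z>x\}\le e^{-\lambda x}$. Lemma 1(ii) now yields

$$\mathbb EW_s\le\lambda^{-1}\,\mathbb Ee^{-\lambda D(0,m-1]}\le\lambda^{-1}e^{-\lambda M/2}.$$

This is negligible, since eventually $\lambda M\ge M/K^{1/3}\asymp n^{1/3}$. By (2), the rate of lost sales equals $\lambda$ plus the rate of waste. Hence

$$C^r\le\frac1{2\lambda}+p\lambda+o(1)=\sqrt{2p}+o(1).$$

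*Lower bound.* The hypotheses and Lemma 3(i) give $m+p=o(K^{2/3})$. Let $g\to\infty$ so slowly that $N=\lceil g^2(m+p)\rceil$ satisfies $N\le L$ and $N=o(K^{2/3})$. Put $k=\lceil gp\rceil$ and $N'=N-m-k$, so that $N'\sim N$.

Apply Lemma 4 with $\varepsilon=1/20$. A block with a flush period costs at least $K/2$, which eventually exceeds $N\sqrt{2p}$. Consider a block without one. Define

$$x_a(t)=q(t-a,t]-a\mu,\qquad \Phi(x)=\mathbb E\max_{0\le a\le k}(x_a-S_a).$$

For $m+k<t\le N$ and $0\le a\le k$, (2) and Lemma 4(ii) give

$$\mathbb EI_t+1\ge\Phi(x(t)),\qquad x_a(t)\ge\mathbb EI_t-\mathbb EI_{t-a}-\mathbb E\,\ell(t-a,t].$$

Let $B=\sum_{u=1}^{m+k}\mathbb EI_u$ and $\nu=\mathbb E\,\ell(0,N]/N'$. The second inequality shows that the average of $x_a(t)$ over these $t$ is at least $-a\nu-B/N'$. The function $\Phi$ is convex and nondecreasing, and it commutes with adding a constant to all coordinates. Jensen's inequality therefore bounds the cost of the block from below:

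$$
B+\sum_{t=m+k+1}^N\mathbb EI_t+pN'\nu\ \ge\ N'\Big(\mathbb E\max_{0\le a\le k}(-S_a-a\nu)+p\nu-1\Big). \tag{7}
$$

Write $\nu=y/\sqrt p$ and divide the bracket in (7) by $\sqrt p$. Along any subsequence with $y\to\infty$, the result diverges. Suppose instead that $y\to y_0<\infty$, and let $X$ be a standard Brownian motion. Since $k/p\to\infty$, Donsker's theorem and Fatou's lemma bound the lower limit from below by

$$\mathbb E\sup_{t\ge0}(X_t-y_0t)+y_0=\frac1{2y_0}+y_0\ge\sqrt2 ,$$

where $1/0=\infty$. Thus every block costs at least $(1-o(1))N\sqrt{2p}$. ∎

## 7. Numerical Illustration

The effect is visible in an instance that can be checked by hand. Let $m=2$ and $h=\theta=1$, and let demand be $48$ or $50$ with equal probability.

Consider the cycle of ten periods that delivers $50$ units eight times, then $100$, then nothing. It never loses a sale. The expected inventories are $1,2,\dots,8,59,0$, and the expected waste per cycle is $10$. Its cost-rate is $10.5$ for every $p$ and $L$.

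Now consider a constant order $r$. If $r\le49.5$, the rate of lost sales is at least that of $r=49.5$, by monotonicity of (1). That rate is positive, since $100$ consecutive demands of $50$ cause a shortage. If $r>49.5$, the quantity $r-I_t$ is dominated by a Lindley recursion with increments $D_t-r$. Kingman's bound shows that its long-run mean is below $1$, so the holding cost-rate exceeds $48.5$.

For all sufficiently large $p$, every constant order therefore costs more than four times the optimum, at every lead time.

## 8. Concluding Remarks

With long lead times, feedback has vanishing value for perishable products, as it does for durable ones. The best open-loop plan, however, need not be constant. In the regime of Section 6, the form of an asymptotically optimal plan is decided by comparing $p/h$ with $(K/\sigma)^{2/3}$. Well below this scale a constant order suffices. Well above it, periodic flushing is asymptotically optimal, and constant orders and inventory projection lose an unbounded factor. The scale can be modest: it is about $10$ for $m=3$ and Poisson demand with mean $100$.

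Theorems 2–4 are asymptotic and assume light-tailed demand. When $\Lambda$ stays bounded away from zero and infinity, Theorem 1 still applies to each instance, but we have not identified the best schedule. The analysis also relies on FIFO issuing and on the standard assumption that unexpired stock is not discarded.

## Appendix A. Proof of Proposition 1

Under a constant order $r$ and for $t>L$, (1) reduces to

$$I_t=\min\{(I_{t-1}+r-D_t)^+,\,(m-1)r\}.$$

This is a bounded monotone Markov chain started at its smallest state. Hence $\mathbb EJ_t$ increases to a finite limit $U$. The deliveries are deterministic, so the policy is level.

For the PIL policy we show that $\mathbb E[J_t\mid\mathcal F_{t-L-1}]=U$ for all $t>L$. The tower property then gives Definition 1. The claim holds for $t=L+1$ because $I_L=0$. Assume that it holds for $t$.

Let $Y_u=q(0,u]-I_u$ be the cumulative number of units sold or wasted, which is nondecreasing in $u$. By (1), $Y_u=\Psi_u(Y_{u-1}+D_u)$, where $\Psi_u$ is the projection onto the interval $[\,q(0,u-m+1],\,q(0,u]\,]$. The value $\Psi_u(y)$ is nondecreasing in both $y$ and $u$. For $u\le t$, the map $\Psi_u$ is $\mathcal F_{t-L-1}$-measurable.

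Given $\mathcal F_{t-L-1}$, the variable $Y_{t-1}$ arises from $Y_{t-L-1}$ through $\Psi_{t-L},\dots,\Psi_{t-1}$ and $L$ fresh demands. Given $\mathcal F_{t-L}$, the variable $Y_t$ arises from the larger value $Y_{t-L}$ through the larger maps $\Psi_{t-L+1},\dots,\Psi_t$ and $L$ fresh demands. Using the same fresh demands in both constructions gives

$$\mathbb E[Y_t\mid\mathcal F_{t-L}]\ge\mathbb E[Y_{t-1}\mid\mathcal F_{t-L-1}].$$

Since $I_t=q(0,t]-Y_t$ and $J_t=q(0,t]-Y_{t-1}$, it follows that $\mathbb E[I_t\mid\mathcal F_{t-L}]\le U$. The delivery $q_{t+1}$ therefore attains the target. ∎

## Appendix B. Proof of Lemma 2

Fix a horizon $H$ and a period $t\le H$. Reduce $q_t$ by $\delta=(q_t-\bar q)^+$, and keep all other deliveries as the same functions of the history. The new policy, marked by a prime, is admissible. We may assume $\mathbb E\delta<\infty$, since otherwise the original cost is infinite.

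Monotonicity of (1) gives $I'_u\le I_u$ for all $u$. Under FIFO, the fate of units delivered before period $t$ does not depend on $q_t$, so $W'_u=W_u$ for $u<t+m-1$. From period $t+m-1$ onward the caps agree, so $W'_u\le W_u$. By (2), total lost sales increase by at most $\delta$. The cost thus increases by at most $p\delta$ on every path.

Let $E=\{D(t-1,t+m-1]<\bar q\}$. On $E\cap\{\delta>0\}$, neither system exhausts the delivery of period $t$ before it expires. The removed units would never have been issued, so all sales are unchanged and at least $h\delta$ is saved.

The event $E$ is independent of $\delta$. The expected change in cost is therefore at most $\big(p\,\mathbb P(E^c)-h\,\mathbb P(E)\big)\mathbb E\delta\le0$. Apply this step for $t=1,\dots,H$ in turn. ∎
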